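# Separating ideals and quadratic transforms: a proof by division with remainder

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $(A,\mathfrak m)$ be a two-dimensional regular local ring with real closed residue field, and let $\alpha,\beta$ be points of its real spectrum with center $\mathfrak m$. Madden [M] attached to such a pair its *separating ideal* $\langle\alpha,\beta\rangle$, whose generators are the elements $a$ with $a(\alpha)\ge 0\ge a(\beta)$. Suppose $\langle\alpha,\beta\rangle\subsetneq\mathfrak m$. The main theorem of Alvis, Johnston and Madden [AJM, Theorem 4.7] says that

$$T(\langle\alpha,\beta\rangle)=\langle T(\alpha),T(\beta)\rangle\qquad\text{and}\qquad W(\langle T(\alpha),T(\beta)\rangle)=\langle\alpha,\beta\rangle ,$$

where $T$ denotes passage to the quadratic transform along $\alpha$ and $W$ is the inverse transform. We give an elementary proof of both formulas under the same hypotheses.

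The idea is as follows. Take a sign-changing element $g$ of least order $r$. In general coordinates $x,y$, the element $g'=g/x^r$ is a polynomial of degree $r$ in $y/x$ with unit leading coefficient. Divide a sign-changing element $s$ of $A[y/x]$ by it, say $s=qg'+h$, and replace $q$ by a large element $c$ of $A$. The result $cg'+h$ still changes sign. It has degree at most $r$, so multiplication by $x^r$ brings it back to $A$.

The proof in [AJM] first shows that $\langle\alpha,\beta\rangle$ is simple. That step requires a separate study of orderings whose valuation is a prime divisor [AJM, Theorem 4.4]. The proof then applies Zariski's correspondence between simple valuation ideals [ZS, Appendix 5]. Wagner [W] follows the same route in his work on the Pierce–Birkhoff conjecture for smooth surfaces. Lucas, Madden, Schaub and Spivakovsky [LMSS, Proposition 3.3.2] prove a version of the first formula for general residue fields, again through Zariski's theory of complete ideals. A related notion of separating ideal for pairs of valuations is studied in [MS].

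The proof below uses none of that theory. Its tools are polynomial division, the factorization of binary forms over a real closed field, and Nakayama's lemma. It involves a single quadratic transform and treats all types of valuation at once.

Several ingredients are borrowed, and we prove them again so that nothing is hidden. Parts (b) and (c) of Lemma 2.1 are from [M]. The easy inclusion in Proposition 4.1 is [AJM, Lemma 3.2(b)]. Adding sign-changing elements to minimize two valuations at once, and then discarding terms of higher value, is a device from the proof of [AJM, Proposition 2.2]; we use it in 2.1(a) and 4.2. The choice of a general parameter $x$ is customary in work on contracted ideals [ZS, Appendix 5]. To our knowledge, the division argument in 4.1 is new in this setting.

Section 1 fixes notation, and Section 2 contains the facts we need about separating ideals. Section 3 shows that $\alpha$ and $\beta$ have a common tangent. The two formulas are proved in Section 4. In Section 5 we recover the simplicity of $\mathfrak m$-primary separating ideals as a consequence.

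## 1. Orderings and their valuations

Let $A$ be a noetherian ring. A point $\alpha\in\operatorname{Spec}_rA$ consists of a prime ideal $\operatorname{supp}\alpha$ and an ordering of the fraction field $A(\alpha)$ of $A/\operatorname{supp}\alpha$. We write $a(\alpha)$ for the image of $a$ in this field. The convex hull $V_\alpha$ of the image of $A$ is a valuation ring. We write $v_\alpha(a)$ for the value of $a(\alpha)$, which is $\infty$ when $a(\alpha)=0$. Thus $v_\alpha\ge0$ on $A$, and

$$v_\alpha(a)\ge v_\alpha(b)\iff |a(\alpha)|\le |c(\alpha)\,b(\alpha)|\ \text{ for some }c\in A. \tag{1}$$

In particular, an element of larger value has smaller absolute value. This has two consequences.

(2) If $v_\alpha(e)>v_\alpha(a)$, or if $e(\alpha)=0$, then $a+e$ and $a$ have the same sign at $\alpha$.

(3) If the $a_i(\alpha)$ are all $\ge0$ or all $\le 0$, then $v_\alpha(\sum a_i)=\min v_\alpha(a_i)$.

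For an ideal $H$, let $v_\alpha(H)$ be the least value of its elements. We call $H$ a *$v_\alpha$-ideal* if it contains every $a\in A$ with $v_\alpha(a)\ge v_\alpha(H)$.

When $(A,\mathfrak m,k)$ is local, $\alpha$ is *centered at* $\mathfrak m$ if $v_\alpha(\mathfrak m)>0$. In that case $k$ is infinite, because positive integers have value $0$ by (3).

## 2. Separating ideals

For $\alpha,\beta\in\operatorname{Spec}_rA$, put

$$P=\{\,a\in A\mid a(\alpha)\ge0\ge a(\beta)\,\},$$

and let $I=\langle\alpha,\beta\rangle=\langle\beta,\alpha\rangle$ be the ideal generated by $P$. The set $P$ is closed under addition, and under multiplication by elements that are non-negative at both points. An element outside $I$ has the same non-zero sign at $\alpha$ and at $\beta$.

**Lemma 2.1.** *Let $A$ be noetherian.*

*a) $I$ is generated by elements $p\in P$ with $v_\alpha(p)=v_\alpha(I)$ and $v_\beta(p)=v_\beta(I)$.*

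*b) $I$ is a $v_\alpha$-ideal and a $v_\beta$-ideal.*

*c) Every $v_\alpha$-ideal $H\supseteq I$ is a $v_\beta$-ideal.*

*Proof.* a) Let $p_1,\dots,p_n\in P$ generate $I$, and let $p_0$ be their sum. By (3), the generators $p_0,\ p_0+p_1,\ \dots,\ p_0+p_n$ have the required values.

b) Suppose $v_\alpha(a)\ge v_\alpha(p_0)$. By (1), there is $c\in A$ such that both elements $(1+c^2)p_0\pm a$ are $\ge0$ at $\alpha$. Their sum is $\le0$ at $\beta$, so one of them lies in $P$. Hence $a\in I$. The statement for $v_\beta$ follows by symmetry.

c) Suppose $v_\beta(a)\ge v_\beta(H)$. Replacing $a$ by $-a$ if necessary, we get from (1) an element $b\in H$ with $0\le a\le b$ at $\beta$. If $a$ or $b-a$ lies in $I$, then $a\in H$. Otherwise $0<a<b$ at $\alpha$, and again $a\in H$. ∎

## 3. Quadratic transforms

In this section and the next, $(A,\mathfrak m,k)$ is a two-dimensional regular local ring, $\alpha$ and $\beta$ are centered at $\mathfrak m$, and $I\subsetneq\mathfrak m$. Both supports lie in $I$, so $v_\alpha(\mathfrak m)$ and $v_\beta(\mathfrak m)$ are finite. We write $\operatorname{ord}$ for the $\mathfrak m$-adic order.

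Choose $x\in\mathfrak m$ with $v_\alpha(x)=v_\alpha(\mathfrak m)$. Evaluation at $\alpha$ extends to a homomorphism $A[x^{-1}\mathfrak m]\to V_\alpha$. The *quadratic transform of $A$ along $\alpha$* is the localization $(B,\mathfrak n)$ of $A[x^{-1}\mathfrak m]$ at the prime ideal of elements of positive value. It is a noetherian local domain, and $v_\alpha$ is non-negative on $B$ and positive on $\mathfrak n$. Any other choice of $x$ differs from this one by a unit of $B$ and gives the same ring.

For non-zero ideals $H\subseteq A$ and $J\subseteq B$, the *transform* and the *inverse transform* are

$$T(H)=x^{-\operatorname{ord}H}HB,\qquad W(J)=x^{n}J\cap A,$$

where $n$ is the least integer for which $x^nJ$ is the extension to $B$ of an ideal of $A$. Neither depends on $x$. We put $T(0)=0$ and $W(0)=0$.

Let $\gamma\in\operatorname{Spec}_rA$ satisfy $x(\gamma)\ne0$. Evaluation at $\gamma$ extends uniquely to $A[x^{-1}\mathfrak m]$. If no element inverted in $B$ vanishes at $\gamma$, it extends further to $B$ and defines the unique point $T(\gamma)\in\operatorname{Spec}_rB$ over $\gamma$. We then say that $\gamma$ *lifts*, and we keep the notation $b(\gamma)$ and $v_\gamma(b)$ for $b\in B$. The point $\alpha$ lifts by construction.

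**Lemma 3.1.** *The ideals $M_\alpha=\{a\in A\mid v_\alpha(a)>v_\alpha(\mathfrak m)\}$ and $M_\beta=\{a\in A\mid v_\beta(a)>v_\beta(\mathfrak m)\}$ are one and the same ideal $M$, and $I+\mathfrak m^2\subseteq M\subsetneq\mathfrak m$.*

*Proof.* $M_\alpha$ is the largest $v_\alpha$-ideal properly contained in $\mathfrak m$. It contains $\mathfrak m^2$, and it contains $I$ by 2.1(b). By 2.1(c) it is a $v_\beta$-ideal, so $M_\alpha\subseteq M_\beta$. Symmetry gives equality. ∎

So $x$ may be any element of $\mathfrak m\setminus M$. It has minimal value in $\mathfrak m$ for both valuations, and therefore both are non-negative on $A[x^{-1}\mathfrak m]$. Since $x\notin I$, *we may and always do take $x$ positive at both $\alpha$ and $\beta$.*

Real closedness of $k$ enters the proof only through the next lemma.

**Lemma 3.2.** *Suppose $k$ is real closed and $I\neq0$. Then $\beta$ lifts to $B$, the valuation $v_\beta$ is non-negative on $B$ and positive on $\mathfrak n$, and $B=A+\mathfrak n$.*

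*Proof.* We first show that $M\ne\mathfrak m^2$. Take $0\ne g\in P$, of order $d$. Its initial form is a binary form over $k$, and so it is a constant times a product of linear forms and sums of two squares of non-zero linear forms. Lifting the factors to $A$ gives

$$g=u\prod_i l_i\,\prod_j(s_j^2+t_j^2)+e,$$

where $u$ is a unit, the $l_i,s_j,t_j$ have order one, and $e\in\mathfrak m^{d+1}$.

Suppose $M=\mathfrak m^2$. Then each $l_i,s_j,t_j$ lies outside $I$ and has the same value as $x$ under both valuations. So the product $g-e$ has the same non-zero sign at both points. By (3), it also has the same values as $x^d$. By (2), $g$ has the same non-zero sign at both points, which contradicts $g\in P$.

Now take $y\in M\setminus\mathfrak m^2$. Then $\mathfrak m=(x,y)$, so $A[x^{-1}\mathfrak m]=A[y/x]$, and $y/x$ has positive value under both valuations. Hence, under either valuation, a polynomial in $y/x$ over $A$ has positive value exactly when its constant term lies in $\mathfrak m$. The two valuations thus determine the same prime ideal of $A[y/x]$, and the quotient by this ideal is $k$. All three assertions follow. ∎

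## 4. The transformation formula

When $\beta$ lifts, we write $J=\langle T(\alpha),T(\beta)\rangle$. This is the ideal of $B$ generated by

$$P_B=\{\,b\in B\mid b(\alpha)\ge0\ge b(\beta)\,\}.$$

**Proposition 4.1.** *Let $k$ be arbitrary. Suppose $\beta$ lifts to $B$ and $I\ne0$, and let $r=\operatorname{ord}I$. Then $IB=x^rJ$.*

*Proof.* If $a\in P$, then $a/x^r\in P_B$. Hence $IB\subseteq x^rJ$.

For the converse, choose $g\in P$ of order $r$. The assertion does not depend on $x$. Since $k$ is infinite, we may choose $x\in\mathfrak m\setminus M$ so that its initial form does not divide that of $g$; these conditions exclude only finitely many lines in $\mathfrak m/\mathfrak m^2$. Let $\mathfrak m=(x,y)$ and $z=y/x$. Then $g=\sum_{i=0}^r a_ix^{r-i}y^i$ with $a_i\in A$ and $a_r$ a unit, and

$$g'=g/x^r=a_rz^r+\dots+a_0\in P_B .$$

Let $s\in P_B$. We must show that $x^rs\in IB$. After multiplying $s$ by the square of a unit of $B$, we may assume $s\in A[z]$. Since $a_r$ is a unit, division of polynomials over $A$ gives

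$$s=qg'+h,\qquad q\in A[z],\quad h\in A+Az+\dots+Az^{r-1}.$$

As $q(\alpha)\in V_\alpha$ and $q(\beta)\in V_\beta$, there are $c_1,c_2\in A$ with $|q|\le|c_1|$ at $\alpha$ and $|q|\le|c_2|$ at $\beta$. Put $c=1+c_1^2+c_2^2$. Then $c-q$ is positive at both points, and therefore

$$cg'+h=s+(c-q)g'\in P_B .$$

The element $f=x^r(cg'+h)=cg+x^rh$ belongs to $A$, and hence to $P$. Thus

$$x^rs=f-(c-q)g\in IB. \qquad ∎$$

To compute $W(J)$, we need to know that the exponent $r$ cannot be lowered.

**Lemma 4.2.** *If $k$ is real closed and $I\ne0$, then no ideal $H$ of $A$ satisfies $IB=xHB$.*

*Proof.* Suppose $H$ is such an ideal. Since $B=A+\mathfrak n$, we have $IB=xH+I\mathfrak n$. Let $p$ be one of the generators in 2.1(a), and write

$$p=xh+e,\qquad h\in H,\quad e\in I\mathfrak n .$$

Both valuations are positive on $\mathfrak n$, so at each of the two points $e$ either vanishes or has larger value than $p$. By (2), $xh=p-e$ lies in $P$. Hence $h\in P\subseteq I$, and since $x\in\mathfrak n$ we get $p\in I\mathfrak n$.

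These elements $p$ generate $I$, so $IB=I\mathfrak n$. Nakayama's lemma gives $I=0$, a contradiction. ∎

**Theorem 4.3** (Alvis–Johnston–Madden). *Let $(A,\mathfrak m,k)$ be a regular local ring of dimension two, with $k$ real closed. Let $\alpha,\beta\in\operatorname{Spec}_rA$ be centered at $\mathfrak m$, with $\langle\alpha,\beta\rangle\subsetneq\mathfrak m$. Then both points lift to the quadratic transform along $\alpha$, and*

*a) $T(\langle\alpha,\beta\rangle)=\langle T(\alpha),T(\beta)\rangle$;*

*b) $W(\langle T(\alpha),T(\beta)\rangle)=\langle\alpha,\beta\rangle$.*

*Proof.* If $I=0$, then $\alpha$ and $\beta$ are the same ordering of the fraction field of $A$. Both lift, $J=0$, and the formulas hold.

Let $I\ne0$. Lemma 3.2 shows that $\beta$ lifts, and Proposition 4.1 is then (a). In particular, $x^rJ=IB$ is extended from $A$. If $x^nJ=HB$ for some $n<r$ and some ideal $H\subseteq A$, then $IB=x\,(x^{r-n-1}H)B$, contrary to Lemma 4.2. Therefore

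$$W(J)=x^rJ\cap A=IB\cap A .$$

Every element of $IB$ has $v_\alpha$-value at least $v_\alpha(I)$, so $IB\cap A=I$ by 2.1(b). ∎

**Example 4.** By Proposition 4.1, formula (a) holds over any residue field as soon as $\beta$ lifts. Formula (b) does not.

Let $k=\mathbf R(\varepsilon)$ with $\varepsilon$ a positive infinitesimal, and let $A=k[x,y]_{(x,y)}$. Order $k(\sqrt\varepsilon)[[t]]$ so that $t$ is positive and infinitesimal over the coefficient field. Define $\alpha$ and $\beta$ by the embeddings

$$x(\alpha)=x(\beta)=t,\qquad y(\alpha)=\sqrt\varepsilon\,(e^t-1),\qquad y(\beta)=2\sqrt\varepsilon\,(e^t-1).$$

Both valuations are given by the order in $t$. Both supports are zero, so both points lift.

For $a,b\in k$ not both zero, $a+b\sqrt\varepsilon$ and $a+2b\sqrt\varepsilon$ have the same non-zero sign. Hence $I\subseteq\mathfrak m^2$. The element $2\varepsilon x^2-y^2$ lies in $P$ and has value $2$, so $I=\mathfrak m^2$ by 2.1(b). Thus $J=T(I)=B$, and $W(J)=A\ne I$.

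## 5. An application

A proper ideal is *simple* if it is not a product of two proper ideals. In [AJM], simplicity is a step toward the transformation formula. For $\mathfrak m$-primary ideals we can now argue in the other direction. We obtain at the same time the termination statement used in [W], still without Zariski's theory.

**Proposition 5.1.** *Let $A$ be as in Theorem 4.3, and let $\alpha,\beta$ be centered at $\mathfrak m$. If $I=\langle\alpha,\beta\rangle$ is $\mathfrak m$-primary, then $I$ is simple, and finitely many transforms along $\alpha$ carry it to a maximal ideal.*

*Proof.* We use induction on the length of $A/I$. The case $I=\mathfrak m$ is clear, so let $I\subsetneq\mathfrak m$.

With $y$ as in the proof of 3.2, we have $\mathfrak n=(x,y/x)B$ and $B/xB\cong k[Z]_{(Z)}$. So $B$ is regular of dimension two, with residue field $k$. Since $B$ maps into $V_\alpha$ and $V_\beta$, the valuations of $T(\alpha)$ and $T(\beta)$ are $v_\alpha$ and $v_\beta$. Both lifts are therefore centered at $\mathfrak n$.

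Now use the coordinates of 4.1. Division by $g'$ shows that $a\mapsto a/x^r$ induces a surjection of $A$-modules

$$\mathfrak m^r/I\longrightarrow A[z]\big/x^{-r}IA[z].$$

The ring $B/J$ is a localization of the target, so its length is less than that of $A/I$. Also $J\ne B$, because $W(J)=I$ while $W(B)=A$. Hence $J=T(I)$ is $\mathfrak n$-primary and the inductive hypothesis applies to it. This proves termination, and shows that $J$ is simple.

Suppose $I=H_1H_2$ with both factors proper. Then $J=T(H_1)T(H_2)$, so we may assume $T(H_1)=B$. This means that $H_1B=x^dB$ with $d=\operatorname{ord}H_1\ge1$. But then $IB=x\,(x^{d-1}H_2)B$, contrary to Lemma 4.2. ∎

## References

[AJM] D. Alvis, B. L. Johnston and J. J. Madden, Complete ideals defined by sign conditions and the real spectrum of a two-dimensional local ring, Math. Nachr. 174 (1995), 21–34; arXiv:alg-geom/9312002.

[LMSS] F. Lucas, J. Madden, D. Schaub and M. Spivakovsky, Approximate roots of a valuation and the Pierce–Birkhoff conjecture, Ann. Fac. Sci. Toulouse Math. 21 (2012); numbering as in arXiv:1003.1188.

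[M] J. J. Madden, Pierce–Birkhoff rings, Arch. Math. 53 (1989), 565–570.

[MS] J. J. Madden and N. Schwartz, Separating ideals in dimension 2, Rev. Mat. Univ. Complut. Madrid 10 (1997), supplementary issue.

[W] S. Wagner, On the Pierce–Birkhoff conjecture for smooth affine surfaces over real closed fields, Ann. Fac. Sci. Toulouse Math. 19 (2010), special issue; arXiv:0810.4800.

[ZS] O. Zariski and P. Samuel, *Commutative Algebra*, vol. II, Van Nostrand, 1960.
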